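\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mfm}{\mathfrak{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cq}{\coloneqq}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A Martingale Proof of Cutoff for\\ Rewiring Dynamics on Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of cutoff for the rewiring random walk on perfect matchings of $2n$ objects. Each step of this walk deletes $k$ random pairs and matches the freed objects afresh. Olesker-Taylor proved that, for $2 \le k = o(n)$, cutoff occurs at time $(n \log n)/\kappa$, where $\kappa = k - k/(2k-1)$. His argument uses Schramm's coupling, the giant component of a random hypergraph and path coupling.

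We use none of these, and no representation theory. We reveal the pairs of a uniform matching one at a time and apply the Cauchy--Schwarz inequality to the resulting martingale, as in the local-to-global method for high-dimensional expanders. This bounds the whole spectrum, and gives the correct mixing time if $k \to \infty$. For small $k$, we recover the sharp constant by applying the same bound inside a smaller matching.
\end{abstract}

{\small
\begin{quote}
\emph{Keywords:} mixing time, cutoff, perfect matchings, martingales, down-up walks

\emph{MSC 2020 subject classifications:} 60J10; 60C05, 60G42
\end{quote}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Model Set-Up}

A \emph{pair} is a two-element subset of $\{1, \dots, 2n\}$, and an \emph{$r$-matching} is a set of $r$ disjoint pairs. An $n$-matching is called a \emph{perfect matching} (PM). Write $\mfm_n$ for the set of PMs and $\pi$ for the uniform distribution on $\mfm_n$.

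\begin{defn}[Perfect Matching Random Walk]
Let $2 \le k \le n$. From $\eta \in \mfm_n$, the \emph{$k$-PM random walk} (RW) deletes a uniformly random set of $k$ pairs of $\eta$, then moves to a uniformly random PM containing the other $n-k$ pairs. Denote the walk by $(M_t)_{t \ge 0}$ and its transition matrix by $P_k$.
\end{defn}

Say that a step \emph{breaks} a pair if the pair is present before the step and absent after it. A deleted pair is formed again with probability $1/(2k-1)$. Hence each pair of the current PM is broken with probability exactly $\kappa/n$, where
\[
	\kappa \cq k - \frac{k}{2k-1} = \frac{2k(k-1)}{2k-1}.
\]

\subsection{Mixing and Cutoff Definitions}

The matrix $P_k$ is symmetric (see Lemma~\ref{lem:form}), so $\pi$ is invariant. Relabellings of the $2n$ objects preserve $P_k$ and act transitively on $\mfm_n$. The following distance therefore does not depend on the starting point $\eta$.

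\begin{defn}[Total Variation Distance and Cutoff]
The \emph{total variation distance} from equilibrium at time $t$ is
\[
	d(t) \cq \max_{A \subseteq \mfm_n} \bigl| P_k^t(\eta, A) - \pi(A) \bigr|
	= \tfrac12 \sum_{\xi \in \mfm_n} \bigl| P_k^t(\eta, \xi) - \pi(\xi) \bigr|.
\]
Let $k$ and $t_\star$ depend on $n$. The walk has \emph{cutoff at time $t_\star$} if, for each fixed $\delta \in (0,1)$,
\[
	d\bigl( \lfloor (1-\delta) t_\star \rfloor \bigr) \to 1
	\quad\text{and}\quad
	d\bigl( \lceil (1+\delta) t_\star \rceil \bigr) \to 0
	\quad\text{as } n \to \infty.
\]
\end{defn}

\subsection{Main Theorem}

We give a new proof of the main theorem of Olesker-Taylor \cite{OT}, in its full range.

\begin{thm}[Cutoff for the PM RW]
\label{thm:main}
Let $k = k_n \ge 2$ satisfy $k/n \to 0$ as $n \to \infty$. Then the $k$-PM RW on $\mfm_n$ has cutoff at time
\[
	t_\star \cq \frac{n \log n}{\kappa} = \frac{n \log n}{k - k/(2k-1)}.
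\]
In particular, $t_\star = (1 + o(1)) \frac nk \log n$ when $k \to \infty$.
\end{thm}

The eigenvalue estimates are in \S\ref{sec:red}--\S\ref{sec:sharp}, and they are summed in \S\ref{sec:upper} to give the upper bound. The lower bound is in \S\ref{sec:lower}. The only outside tools are Chebyshev's and Markov's inequalities, Cauchy--Schwarz and the min--max principle for symmetric matrices.

\subsection{Related Previous Work}
\label{sec:related}

Diaconis and Holmes \cite{DH98,DH02} introduced the walk with $k = 2$ and proved cutoff by diagonalising it. Ceccherini-Silberstein, Scarabotti and Tolli \cite{CST} treat that case with Gelfand pairs. The only earlier proof for $k > 2$ that we know of is that of \cite{OT}. It adapts the work of Schramm \cite{S}, Berestycki, Schramm and Zeitouni \cite{BSZ} and Berestycki and \c{S}eng\"ul \cite{BS} on conjugacy-invariant RWs on permutations. Those walks have also been analysed with character estimates \cite{H,OTTT}.

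We follow Diaconis and Shahshahani \cite{DS} in bounding $d(t)$ by a sum over eigenvalues, grouped by level. We define the levels through polynomials in the indicators of pairs. This notion of degree on PMs is studied by Dafni, Filmus, Lifshitz, Lindzey and Vinyals \cite{DFLLV}.

The work closest to ours in method concerns down-up walks on simplicial complexes. The $k$-PM RW is such a walk, on the complex of matchings. Our Lemma~\ref{lem:rec} is a special case of the local-to-global inequality of Kaufman and Oppenheim \cite{KO} and Alev and Lau \cite{AL}, whose origin is Garland's method \cite{G}. Versions in terms of variances appear in \cite{CLV,GM}. The idea of using this inequality beyond the second eigenvalue is also known; see \cite{AL}, and especially Gotlib and Kaufman \cite{GK}, whose `level cochains' correspond to our spaces $W_r$. Robertson \cite{R} has recently applied local-to-global gap bounds to switch chains. Finally, comparing a mean-field dynamics with its restriction to a random subsystem, as in \S\ref{sec:sharp}, is a standard way to bound spectral gaps; see Caputo \cite{C}.

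Our contribution is to show that these tools determine the cutoff time of the PM RW, including its constant. We prove every estimate that we use.

\section{Outline of Approach and Comparison with \texorpdfstring{\cite{OT}}{[OT23]}}

\paragraph{\S\ref{sec:red}: Reduction to a Martingale.}
The quadratic form of $P_k$ is the second moment of a martingale, stopped when $k$ pairs remain hidden. We sort the eigenvalues into levels $r = 1, \dots, n$. Level $r$ holds at most $(6n^2/r)^r$ eigenvalues, each at most some number $b_r$. At time $t_\star$, we then need roughly
\[
	b_r \le \exp(-\kappa r/n) \quad\text{for } r \le n^{1-\varepsilon},
	\qquad\text{but only}\qquad
	b_r \le \exp(-\tfrac12 \kappa r/n) \quad\text{for larger } r.
\]

\paragraph{\S\ref{sec:all}: Contraction at Every Level.}
A recursion for the second moments gives $b_r \le \exp(-\rho_k r/n)$, with an explicit $\rho_k \ge \kappa/2$. This handles the high levels for every $k$. It handles the low levels too if $k \to \infty$, because then $\rho_k \sim \kappa$.

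\paragraph{\S\ref{sec:sharp}: Sharp Contraction at Low Levels.}
The inequality $2\rho_k \ge \kappa$ also shows that the levels $r \ge 2$ contract at rate at least $\kappa/n$. A direct calculation at level $1$ then bounds the spectral gap. We use this gap, inside a random set of $K \gg k$ pairs, to compare $P_k$ with $P_K$. The bound of \S\ref{sec:all} is sharp for $P_K$, and the comparison transfers this to $P_k$.

\paragraph{\S\ref{sec:upper} and \S\ref{sec:lower}: Upper and Lower Bounds.}
The upper bound is now a geometric series. The lower bound counts the initial pairs which have never been broken.

\paragraph{Comparison with \cite{OT}.}
The upper bound in \cite{OT} projects the walk to integer partitions and decomposes each step into swaps. It then runs a three-stage coupling, whose analysis needs a giant-component theorem and Poisson--Dirichlet estimates adapted from \cite{BS}. All of this is replaced here by Propositions~\ref{prop:all} and~\ref{prop:sharp}. Our lower bound uses the same statistic as \cite{OT}, with a direct variance bound in place of the coupon-collector estimate.

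\section{Reduction to a Martingale}
\label{sec:red}

\subsection{Revealing the Pairs One at a Time}

For $f, g : \mfm_n \to \mathbb R$, set $\ip fg \cq \sum_\eta \pi(\eta) f(\eta) g(\eta)$ and $\|f\|^2 \cq \ip ff$. For a matching $F$, write $\bar f(F)$ for the average of $f$ over the PMs containing $F$.

Draw $H \sim \pi$, list its pairs in a uniformly random order as $e_1, \dots, e_n$, and set $F_j \cq \{e_1, \dots, e_j\}$. Given $e_1, \dots, e_j$, the PM $H$ is uniform among those containing $F_j$.

\begin{defn}[Pair-Revealing Martingale]
Given $f : \mfm_n \to \mathbb R$, define
\[
	X_j \cq \bar f(F_j) = \E\bigl( f(H) \mid e_1, \dots, e_j \bigr)
	\quad\text{and}\quad
	N_j \cq \E(X_j^2)
	\quad\text{for } 0 \le j \le n.
\]
\end{defn}

Since $(X_j)$ is a martingale, for $i \le j$ we have
\begin{equation}
\label{eq:mart}
	\E(X_i X_j) = N_i
	\quad\text{and}\quad
	\E\bigl( (X_j - X_i)^2 \bigr) = N_j - N_i.
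\end{equation}
In particular, $0 \le N_0 \le \dots \le N_n = \|f\|^2$.

\begin{lem}[Quadratic Form of the Walk]
\label{lem:form}
The matrix $P_k$ is symmetric and positive semi-definite, and $\ip f{P_k f} = N_{n-k}$.
\end{lem}

\begin{proof}
Given $H$, the set $F_{n-k}$ is a uniform choice of $n-k$ of its pairs. So $P_k f(H) = \E( \bar f(F_{n-k}) \mid H )$, and
\[
	\ip g{P_k f}
	= \E\bigl( g(H) \, \bar f(F_{n-k}) \bigr)
	= \E\bigl( \bar g(F_{n-k}) \, \bar f(F_{n-k}) \bigr).
\]
This is symmetric in $f$ and $g$, and equals $N_{n-k} \ge 0$ when $g = f$.
\end{proof}

\subsection{Sorting the Eigenvalues into Levels}

\begin{defn}[Levels]
For $1 \le r \le n$, let $W_r$ be the space of functions $f$ such that $\bar f(F) = 0$ for every $(r-1)$-matching $F$; equivalently, such that $N_{r-1} = 0$. Set
\[
	b_r \cq \max\bigl\{ \ip f{P_k f} : f \in W_r, \ \|f\| \le 1 \bigr\}.
\]
\end{defn}

\begin{lem}[Distance in Terms of Levels]
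\label{lem:l2}
For every $t \ge 1$,
\[
	4 d(t)^2 \le \sum_{r=1}^n (6n^2/r)^r \, b_r^{2t}.
\]
\end{lem}

\begin{proof}
Let $1 = \beta_1 \ge \beta_2 \ge \dots \ge 0$ be the eigenvalues of $P_k$. By Cauchy--Schwarz, the symmetry of $P_k$ and transitivity,
\begin{equation}
\label{eq:l2}
	4 d(t)^2
	\le |\mfm_n| \sum_{\xi} P_k^t(\eta, \xi)^2 - 1
	= |\mfm_n| \, P_k^{2t}(\eta, \eta) - 1
	= \operatorname{tr}(P_k^{2t}) - 1
	= \sum_{i \ge 2} \beta_i^{2t}.
\end{equation}
Let $a_r$ be the number of $r$-matchings, so $a_0 = 1$ and $a_n = |\mfm_n|$. Assign to each index $i \ge 2$ the least $r$ with $a_r \ge i$; then $1 \le r \le n$. The space $W_r$ is defined by $a_{r-1} < i$ linear equations, so $\beta_i \le b_r$ by the min--max principle. Each $r$ is assigned to at most $a_r$ indices, and $a_r \le \binom{2n}{2}^r / r! \le (6n^2/r)^r$ because $r! \ge (r/3)^r$.
\end{proof}

\section{Contraction at Every Level}
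\label{sec:all}

Define
\[
	\varphi_m \cq \frac{2m}{2m+1}
	\quad\text{and}\quad
	\rho_k \cq \sum_{m=0}^{k-1} \varphi_m.
\]
In this sum, $\varphi_m \ge 2m/(2k-1)$. Also, $\varphi_m \uparrow 1$ as $m \to \infty$. Hence
\begin{equation}
\label{eq:rho}
	\rho_k \ge \frac{k(k-1)}{2k-1} = \frac\kappa2
	\quad\text{for all } k \ge 2,
	\qquad\text{and}\qquad
	\frac{\rho_k}{k} \to 1
	\quad\text{as } k \to \infty.
\end{equation}

\begin{prop}[Contraction at Level $r$]
\label{prop:all}
For all $2 \le k \le n$ and $1 \le r \le n$,
\[
	b_r \le \exp(-\rho_k r/n).
\]
\end{prop}

The proposition follows by iterating the next inequality, which holds for every $f$.

\begin{lem}[Second-Moment Recursion; cf {\cite{KO,AL}}]
\label{lem:rec}
Let $1 \le j \le n-1$ and $m \cq n-j$. Then
\[
	N_j^2 \le N_{j+1} \Bigl( N_j - \frac{j}{j+1} \cdot \frac{\varphi_{m-1}}{\varphi_m} \, (N_j - N_{j-1}) \Bigr).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
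Let $f \in W_r$. We show by induction that
\begin{equation}
\label{eq:ind}
	N_j - N_{j-1} \ge \frac rj \, \varphi_{n-j} \, N_j
	\quad\text{for } r \le j \le n.
\end{equation}
This holds for $j = r$, since $N_{r-1} = 0$. Suppose that it holds for some $j < n$. Inserting it into Lemma~\ref{lem:rec} gives
\[
	N_j^2 \le N_{j+1} N_j \Bigl( 1 - \frac{r}{j+1} \, \varphi_{n-j-1} \Bigr).
\]
If $N_j > 0$, then dividing by $N_j$ gives \eqref{eq:ind} for $j+1$. If $N_j = 0$, then \eqref{eq:ind} for $j+1$ is trivial.

It follows that $N_{j-1} \le \exp(-\varphi_{n-j} \, r/n) \, N_j$ for $r \le j \le n$. This also holds for $1 \le j < r$, where the left-hand side is $0$. Applying it for $j = n-k+1, \dots, n$ gives $N_{n-k} \le \exp(-\rho_k r/n) \, N_n$. Lemma~\ref{lem:form} completes the proof.
\end{proof}

To prove the recursion, we need to know that two disjoint random pairs cannot have a large positive correlation. This is the classical bound on the second eigenvalue of the Kneser graph of pairs.

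\begin{lem}[Correlation of Disjoint Pairs]
\label{lem:pairs}
Let $m \ge 1$, and let $(e, e')$ be uniform among the ordered choices of two disjoint pairs from a set of $2m+2$ objects. If $h$ is a real function of a pair with $\E(h(e)) = 0$, then
\[
	\E\bigl( h(e) h(e') \bigr) \le \gamma_m \, \E\bigl( h(e)^2 \bigr),
	\quad\text{where}\quad
	\gamma_m \cq \frac{1}{m(2m-1)} = 1 - \frac{\varphi_{m-1}}{\varphi_m}.
\]
\end{lem}

\begin{proof}
Any two pairs $x$ and $y$ satisfy $\one\{x \cap y = \emptyset\} = 1 - |x \cap y| + \one\{x = y\}$. Thus, with $v$ running over the objects,
\[
	\sum_{x, y \,:\, x \cap y = \emptyset} h(x) h(y)
	= \Bigl( \sum_x h(x) \Bigr)^2 - \sum_v \Bigl( \sum_{x \ni v} h(x) \Bigr)^2 + \sum_x h(x)^2
	\le \sum_x h(x)^2,
\]
because $\sum_x h(x) = 0$. Now divide by the number $\binom{2m+2}{2} \binom{2m}{2}$ of terms on the left. The second formula for $\gamma_m$ follows from $m(2m-1) - 1 = (m-1)(2m+1)$.
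\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
We forget one of the first $j+1$ pairs, and average over which one. Set
\[
	Y_i \cq \bar f\bigl( F_{j+1} \setminus \{e_i\} \bigr)
	\quad\text{for } 1 \le i \le j+1,
	\qquad\text{and}\qquad
	Y \cq \frac{1}{j+1} \sum_{i=1}^{j+1} Y_i.
\]
Then $Y_{j+1} = X_j$. The pairs $e_1, \dots, e_{j+1}$ are exchangeable and $X_{j+1}$ is a symmetric function of them. Together with \eqref{eq:mart}, this gives
\begin{equation}
\label{eq:exch}
	\E(X_{j+1} Y) = \E(X_{j+1} X_j) = N_j
	\quad\text{and}\quad
	\E(Y^2) = \frac{1}{j+1} N_j + \frac{j}{j+1} \E(Y_j Y_{j+1}).
\end{equation}

Condition on $e_1, \dots, e_{j-1}$. There are $2m+2$ unused objects, and $(e_j, e_{j+1})$ is a uniform choice of two disjoint pairs from them. For a pair $x$ of unused objects, set $h(x) \cq \bar f(F_{j-1} \cup \{x\}) - X_{j-1}$. Then
\[
	Y_{j+1} = X_j = X_{j-1} + h(e_j)
	\quad\text{and}\quad
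	Y_j = X_{j-1} + h(e_{j+1}),
\]
and both $h(e_j)$ and $h(e_{j+1})$ have conditional mean $0$. Apply Lemma~\ref{lem:pairs} conditionally, then take expectations and use \eqref{eq:mart}:
\[
	\E(Y_j Y_{j+1})
	\le N_{j-1} + \gamma_m (N_j - N_{j-1})
	= N_j - \frac{\varphi_{m-1}}{\varphi_m} (N_j - N_{j-1}).
\]
By \eqref{eq:exch} and Cauchy--Schwarz, $N_j^2 \le N_{j+1} \, \E(Y^2)$. Substituting the last display into the formula for $\E(Y^2)$ proves the lemma.
\end{proof}

\section{Sharp Contraction at Low Levels}
\label{sec:sharp}

For bounded $k$, Proposition~\ref{prop:all} loses a constant factor at the low levels; for example, $\rho_2 = \kappa/2$. We remove this loss by comparing $P_k$ with a walk which deletes more pairs. Throughout, $\kappa$ and $b_r$ refer to $P_k$.

\begin{prop}[Comparison with Larger Steps]
\label{prop:sharp}
For all $2 \le k \le K \le n$ and $1 \le r \le n$,
\[
	1 - b_r \ge \bigl( 1 - \exp(-\kappa/K) \bigr) \bigl( 1 - \exp(-\rho_K r/n) \bigr).
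\]
\end{prop}

The first factor comes from the following bound on the spectral gap, used on $\mfm_K$.

\begin{lem}[Spectral Gap]
\label{lem:gap}
Let $2 \le k \le n$. If $f : \mfm_n \to \mathbb R$ has mean $0$, then
\[
	\ip f{P_k f} \le \exp(-\kappa/n) \, \|f\|^2.
\]
\end{lem}

\begin{proof}
For a pair $x$, let $\one_x(\eta) \cq \one\{x \in \eta\}$. If $x \in \eta$, then $P_k \one_x(\eta) = 1 - \kappa/n$. If $x \notin \eta$, then creating $x$ requires deleting the two pairs of $\eta$ which meet it, and
\[
	P_k \one_x(\eta) = c \cq \frac{k(k-1)}{n(n-1)} \cdot \frac{1}{2k-1}.
\]
Hence $P_k \one_x = \theta \one_x + c$, where $\theta \cq 1 - \kappa/n - c \le \exp(-\kappa/n)$.

Let $V$ be the span of the functions $\one_x$. It contains the constants, since $\sum_x \one_x = n$, and its orthogonal complement is $W_2$. Write $f = f_1 + f_2$ with $f_1 \in V$ and $f_2 \in W_2$; both have mean $0$. The function $P_k f_1 - \theta f_1$ is constant and has mean $0$, so $P_k f_1 = \theta f_1$. As $P_k$ is symmetric, Proposition~\ref{prop:all} with $r = 2$ gives
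\[
	\ip f{P_k f}
	= \theta \|f_1\|^2 + \ip{f_2}{P_k f_2}
	\le \theta \|f_1\|^2 + \exp(-2\rho_k/n) \, \|f_2\|^2.
\]
The lemma follows, since $2\rho_k \ge \kappa$ by \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $f \in W_r$ and condition on $e_1, \dots, e_{n-K}$. The PMs containing $F_{n-K}$ form a copy of $\mfm_K$, and the remaining pairs are a uniform element of this copy, listed in a uniform order. On this copy, the function $f - X_{n-K}$ has mean $0$, and its pair-revealing martingale is $(X_{n-K+i} - X_{n-K})_{i=0}^K$. Lemmas~\ref{lem:form} and~\ref{lem:gap}, with $K$ in place of $n$, give
\[
	\E\bigl( (X_{n-k} - X_{n-K})^2 \mid e_1, \dots, e_{n-K} \bigr)
	\le \exp(-\kappa/K) \, \E\bigl( (X_n - X_{n-K})^2 \mid e_1, \dots, e_{n-K} \bigr).
\]
Take expectations and use \eqref{eq:mart} to obtain $N_{n-k} - N_{n-K} \le \exp(-\kappa/K) (N_n - N_{n-K})$. Equivalently,
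\[
	N_n - N_{n-k} \ge \bigl( 1 - \exp(-\kappa/K) \bigr) (N_n - N_{n-K}).
\]
Finally, $N_{n-K} = \ip f{P_K f} \le \exp(-\rho_K r/n) \, N_n$, by Proposition~\ref{prop:all} applied to $P_K$. Since $N_{n-k} = \ip f{P_k f}$ and $N_n = \|f\|^2$, the claim follows.
\end{proof}

\section{Upper Bound for Cutoff}
\label{sec:upper}

We first combine the two propositions into one estimate for the low levels.

\begin{lem}[Low Levels]
\label{lem:low}
Fix $\delta \in (0,1)$. As $n \to \infty$, uniformly in $2 \le k \le n$ and $1 \le r \le n^{1-\delta/2}$,
\[
	b_r \le \exp\bigl( -(1 - o(1)) \, \kappa r/n \bigr).
\]
\end{lem}

\begin{proof}
If $k \ge \log n$, then $\rho_k \ge (1 - o(1)) \kappa$ by \eqref{eq:rho}, and Proposition~\ref{prop:all} suffices.

If $k < \log n$, take $K \cq \lceil (\log n)^2 \rceil$, so that $k \le K \le n$ for large $n$. Both $\kappa/K$ and $\rho_K r/n$ tend to $0$ uniformly, and $\rho_K/K \to 1$. Proposition~\ref{prop:sharp} therefore gives
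\[
	1 - b_r
	\ge (1 - o(1)) \cdot \frac{\kappa}{K} \cdot \frac{\rho_K r}{n}
	= (1 - o(1)) \, \frac{\kappa r}{n}.
\]
Now use $b_r \le \exp(-(1 - b_r))$.
\end{proof}

\begin{proof}[Proof of Upper Bound in Theorem~\ref{thm:main}]
Fix $\delta \in (0,1)$ and set $t \cq \lceil (1+\delta) t_\star \rceil$, so that $\kappa t/n \ge (1+\delta) \log n$. We bound the terms in Lemma~\ref{lem:l2}, for large $n$.

If $r \le n^{1-\delta/2}$, then $b_r^{2t} \le n^{-(2+\delta) r}$ by Lemma~\ref{lem:low}. Hence
\[
	(6n^2/r)^r \, b_r^{2t} \le (6 n^{-\delta})^r.
\]
If $r > n^{1-\delta/2}$, then $b_r^{2t} \le \exp(-\kappa t r/n) \le n^{-(1+\delta) r}$ by Proposition~\ref{prop:all} and \eqref{eq:rho}. Hence
\[
	(6n^2/r)^r \, b_r^{2t} \le (6 n^{1+\delta/2})^r \, n^{-(1+\delta) r} = (6 n^{-\delta/2})^r.
\]
Summing over $r$ gives $4 d(t)^2 \le \sum_{r \ge 1} (6 n^{-\delta/2})^r \to 0$.
\end{proof}

\begin{rmk}[Scope of the Upper Bound]
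This argument does not use the assumption $k = o(n)$. It also shows that the right-hand side of \eqref{eq:l2} tends to $0$, so the walk is mixed in $\ell^2$ at time $\lceil (1+\delta) t_\star \rceil$.
\end{rmk}

\section{Lower Bound for Cutoff}
\label{sec:lower}

A uniform PM shares at most one pair with $M_0$ on average. We show that $M_t$ shares many more when $t \le (1-\delta) t_\star$.

\begin{lem}[Unbroken Pairs]
\label{lem:unbroken}
Suppose that $2k \le n$. Let $Z_t$ be the number of pairs of $M_0$ which are not broken in the first $t$ steps. Then
\[
	\E(Z_t) = n (1 - \kappa/n)^t
	\quad\text{and}\quad
	\operatorname{Var}(Z_t) \le \E(Z_t).
\]
\end{lem}

\begin{proof}
Set $p \cq \kappa/n$. A pair of $M_0$ survives $t$ steps with probability $(1-p)^t$, which gives the mean.

Consider two distinct pairs of the current PM. If the next step breaks both, then it deletes both and does not form the first again. This has probability
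\[
	\frac{k(k-1)}{n(n-1)} \cdot \frac{2k-2}{2k-1} = p \cdot \frac{k-1}{n-1} \le p^2,
\]
where the inequality is equivalent to $2k \le n$. So both pairs survive the step with probability at most $1 - 2p + p^2$. By the Markov property, two distinct pairs of $M_0$ both survive $t$ steps with probability at most $(1-p)^{2t}$. Thus $Z_t$ is a sum of indicators with non-positive covariances, which gives the variance bound.
\end{proof}

\begin{proof}[Proof of Lower Bound in Theorem~\ref{thm:main}]
Fix $\delta \in (0,1)$, and set $t \cq \lfloor (1-\delta) t_\star \rfloor$ and $\mu \cq \E(Z_t)$. Since $k/n \to 0$, we have $2k \le n$ for large $n$ and $\log(1 - \kappa/n) = -(1 + o(1)) \kappa/n$. Hence $\mu \ge n^{\delta - o(1)} \to \infty$.

Let $A \cq \{ \eta \in \mfm_n : |\eta \cap M_0| \ge \mu/2 \}$. As $|M_t \cap M_0| \ge Z_t$, Lemma~\ref{lem:unbroken} and Chebyshev's inequality give $\mathbb P(M_t \in A) \ge 1 - 4/\mu$. Under $\pi$, the mean of $|\eta \cap M_0|$ is $n/(2n-1) \le 1$, so $\pi(A) \le 2/\mu$ by Markov's inequality. Therefore $d(t) \ge 1 - 6/\mu \to 1$.
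\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{DFLLV20}
\addcontentsline{toc}{section}{Bibliography}
\small

\bibitem[AL20]{AL}
V.~L. Alev and L.~C. Lau (2020).
Improved Analysis of Higher Order Random Walks and Applications.
arXiv:2001.02827.

\bibitem[BSZ11]{BSZ}
N. Berestycki, O. Schramm and O. Zeitouni (2011).
Mixing Times for Random $k$-Cycles and Coalescence-Fragmentation Chains.
\emph{Ann. Probab.} \textbf{39} (1815--1843).

\bibitem[B\c{S}19]{BS}
N. Berestycki and B. \c{S}eng\"ul (2019).
Cutoff for Conjugacy-Invariant Random Walks on the Permutation Group.
\emph{Probab. Theory Related Fields} \textbf{173} (1197--1241).

\bibitem[Cap08]{C}
P. Caputo (2008).
On the Spectral Gap of the Kac Walk and Other Binary Collision Processes.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{4} (205--222).

\bibitem[CST08]{CST}
T. Ceccherini-Silberstein, F. Scarabotti and F. Tolli (2008).
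\emph{Harmonic Analysis on Finite Groups}.
Cambridge University Press.

\bibitem[CLV21]{CLV}
Z. Chen, K. Liu and E. Vigoda (2021).
Optimal Mixing of Glauber Dynamics: Entropy Factorization via High-Dimensional Expansion.
\emph{Proceedings of STOC 2021}.

\bibitem[DFLLV20]{DFLLV}
N. Dafni, Y. Filmus, N. Lifshitz, N. Lindzey and M. Vinyals (2020).
Complexity Measures on the Symmetric Group and Beyond.
arXiv:2010.07405.

\bibitem[DH98]{DH98}
P. Diaconis and S. Holmes (1998).
Matchings and Phylogenetic Trees.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{95} (14600--14602).

\bibitem[DH02]{DH02}
P. Diaconis and S. Holmes (2002).
Random Walks on Trees and Matchings.
\emph{Electron. J. Probab.} \textbf{7}, no.~6.

\bibitem[DS81]{DS}
P. Diaconis and M. Shahshahani (1981).
Generating a Random Permutation with Random Transpositions.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (159--179).

\bibitem[Gar73]{G}
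H. Garland (1973).
$p$-adic Curvature and the Cohomology of Discrete Subgroups of $p$-adic Groups.
\emph{Ann. of Math.} \textbf{97} (375--423).

\bibitem[GK22]{GK}
R. Gotlib and T. Kaufman (2022).
Fine Grained Analysis of High Dimensional Random Walks.
arXiv:2208.03241.

\bibitem[GM20]{GM}
H. Guo and G. Mousa (2020).
Local-to-Global Contraction in Simplicial Complexes.
arXiv:2012.14317.

\bibitem[Hou16]{H}
B. Hough (2016).
The Random $k$ Cycle Walk on the Symmetric Group.
\emph{Probab. Theory Related Fields} \textbf{165} (447--482).

\bibitem[KO20]{KO}
T. Kaufman and I. Oppenheim (2020).
High Order Random Walks: Beyond Spectral Gap.
\emph{Combinatorica} \textbf{40} (245--281).

\bibitem[OT23]{OT}
S. Olesker-Taylor (2023).
Cutoff for Rewiring Dynamics on Perfect Matchings.
\emph{Ann. Appl. Probab.} \textbf{33} (641--676). arXiv:2108.11890.

\bibitem[OTTT25]{OTTT}
S. Olesker-Taylor, L. Teyssier and P. Th\'evenin (2025).
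Sharp Character Bounds and Cutoff for Symmetric Groups.
Preprint.

\bibitem[Rob26]{R}
S.~J. Robertson (2026).
Mixing Times of Switch Chains via High-Dimensional Expansion.
arXiv:2610.09506.

\bibitem[Sch05]{S}
O. Schramm (2005).
Compositions of Random Transpositions.
\emph{Israel J. Math.} \textbf{147} (221--243).

\end{thebibliography}

\end{document}
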